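\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cores}{\mathrm{cores}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathrm H}
\newcommand{\K}{\mathrm K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\pT}{{}_pT}
\newcommand{\pR}{{}_pR}
\newcommand{\ov}{\overline}

\newtheorem{lm}{Lemma}[section]
\newtheorem{tm}[lm]{Theorem}
\newtheorem{prop}[lm]{Proposition}
\newtheorem{cl}[lm]{Corollary}
\newtheorem{assum}[lm]{Assumption}
\newtheorem*{tm*}{Theorem}
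\theoremstyle{remark}
\newtheorem{rk}[lm]{Remark}

\begin{document}

\title{Morava K-theory and Rost invariant via cyclic powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lavrenov and Petrov that Tits algebras and Rost invariants classify the $\K(2)$-motives of inner forms of a full flag variety. The Hopf algebra methods of the original proof are replaced by the Krull--Schmidt theorem and a count of orbits of a cyclic group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of the art}
A torsor $E$ under a split semi-simple group $G$ defines a twisted form $E/B$ of the full flag variety $G/B$. One can ask which invariants of $E$ are remembered by the motive of $E/B$. For K-theory, Panin's computation~\cite{Pa} gives an answer in terms of Tits algebras. For Chow motives the question was studied by Petrov--Semenov--Zainoulline~\cite{PSZ} by means of the $J$-invariant.

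For the second Morava K-theory, Sechin--Semenov~\cite{SeSe} determined when the motive of $E/B$ is split, and Lavrenov--Petrov~\cite{LP} determined when two such motives are isomorphic. To pass from splitting to isomorphism, they use the Hopf algebras of~\cite{PS} and the structure of their comodules. They compare these Hopf algebras for different torsors by several inductions on the topological filtration, and they lift the result from $\mathbb F_p$ to $\ZZ_{(p)}$ using theorems of Maranda and Haution.

In the present paper we prove the same theorem without these steps.

\subsection{Overview of cohomological invariants}
Two invariants enter the statement. The Tits algebras~\cite{Ti} have degree $2$ and obstruct the lifting of $E$ to the simply connected cover of $G$. When they vanish, every simple factor of $G$ contributes a Rost invariant~\cite{Me}, of degree $3$. In both cases the invariants generate the group of classes that vanish over the function field of $E/B$.

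\subsection{Overview of oriented cohomology theories}
The Morava K-theory $\K(n)^*$ at a prime $p$ is obtained from the algebraic cobordism of Levine--Morel~\cite{LM} by a change of coefficients. Unlike Chow motives, $\K(n)$-motives are periodic: each of them is isomorphic to its Tate twist by $p^n-1$. As a result, a split motive cannot in general be cancelled from a tensor product. We get around this using the fact that the period is prime to $p$.

\subsection{Statement of results}
We write $\pT(E)$ and $\pR(E)$ for the groups generated by the $p$-primary components of the Tits algebras and of the Rost invariants of $E$. The second group is defined when the first one vanishes, see Section~\ref{sec:inv}. The following is \cite[Theorem~6.6]{LP}; we use the numbering of the arXiv version throughout.

\begin{tm*}[Theorem~\ref{tm:K2}]
Let $E$, $E'$ be torsors under a split semi-simple group $G$ over a field $k$ of characteristic $0$, and let $S$ be the product of the Severi--Brauer varieties of the elements of $\pT(E)$. Then $M_{\K(2)}(E/B)\cong M_{\K(2)}(E'/B)$ if and only if
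$$
\pT(E)=\pT(E')\quad\text{and}\quad\pR(E_{k(S)})=\pR(E'_{k(S)}).
$$
\end{tm*}

The prime $p$ is arbitrary, and the coefficient ring is either $\ZZ_{(p)}[v_2^{\pm1}]$ or $\mathbb F_p[v_2^{\pm1}]$.

\subsection{Plan of the proof}
Put $X=E/B$, $Y=E'/B$ and $X_0=G/B$. As in~\cite{LP}, the splitting theorem of Sechin--Semenov and the known kernels of restriction to $k(X)$ reduce the problem to the following criterion, cf.~\cite[Theorem~6.2]{LP}. Our main contribution is its proof.

\begin{tm*}[Theorem~\ref{tm:crit}]
The $\K(n)$-motives $M(X)$ and $M(Y)$ are isomorphic if and only if $M(X_{k(Y)})$ and $M(Y_{k(X)})$ are split.
\end{tm*}

Suppose that these two motives are split. Then a Leray--Hirsch argument gives
\begin{equation}
\label{chain}
M(X_0^m\times X)\cong M(X^m\times X)\cong M(X^m\times Y)\cong M(X_0^m\times Y).
\end{equation}
Let $t$ be the Tate twist and $P(t)$ the Poincar\'e polynomial of $X_0$. For $m=1$ the isomorphism~\eqref{chain} says that $P(t)$ annihilates $[M(X)]-[M(Y)]$ in a Grothendieck group. This is not enough, since $P(t)$ may be a zero divisor modulo $t^N-1$, where $N=p^n-1$. For example, if $p=n=2$ and $G=\mathrm{PGL}_3$, then both polynomials are divisible by $1+t+t^2$.

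However, for $m\mid N$ we can make~\eqref{chain} commute with the cyclic permutation of the $m$ factors, by averaging. Taking invariants, we find that $P(t^m)$ annihilates $[M(X)]-[M(Y)]$ as well. But $P(t^N)$ acts as the positive integer $P(1)$, and the Krull--Schmidt theorem finishes the proof.

The non-equivariant part of this argument is familiar from Chow motives. The motivic Leray--Hirsch theorem is in~\cite[Section~3]{PSZ}, where it is based on~\cite{EG}, and the Krull--Schmidt theorem is used in~\cite{CM,PSZ}. Classes are lifted from a generic fibre as in~\cite[Lemma~1.8]{PSZ} and~\cite[Lemma~5.3]{LP}. The passage from $P(t)$ to $P(t^m)$ is modelled on the construction of Adams operations from cyclic powers by Atiyah~\cite{At} and Benson~\cite{Be}. We are not aware of an earlier use of it for the cancellation of motives.

\subsection{Organization of the paper}
Sections~\ref{sec:inv} and~\ref{sec:mot} fix the notation and recall the background. In Section~\ref{sec:mor} we show that an isomorphism of motives can be recognized over $\ov k$ and modulo $p$. Section~\ref{sec:cyc} contains the two steps described above, and Section~\ref{sec:res} deduces the theorems. No result of~\cite{LP} or~\cite{PS} is used.

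\section{Background on cohomological invariants}
\label{sec:inv}

\subsection{Torsors}
All fields have characteristic $0$, and a bar denotes the extension of scalars to an algebraic closure $\ov k$ of $k$. By a {\it full flag variety} we mean a variety $X=E/B$, where $E$ is a torsor over $k$ under a split semi-simple group $G$ with a Borel subgroup $B$. We call $X_0=G/B$ its {\it split form}. A product of full flag varieties is again a full flag variety. Since $B$-torsors over fields are trivial, the generic fibre of $E\to X$ has a rational point, so $E$ is trivial over $k(X)$.

Let $E_1,\ldots,E_s$ be the torsors induced by $E$ under the simple factors of the adjoint group of $G$, and let $X_1,\ldots,X_s$ be their full flag varieties. Then $X=X_1\times\ldots\times X_s$.

\subsection{Tits algebras}
Let $\mu$ be the kernel of the simply connected cover of $G$. The torsor $E$ has a boundary class in $\HH^2(k,\mu)$. The images of this class under the characters of $\mu$ are the (classes of) {\it Tits algebras} of $E$, and they form a finite subgroup $T(E)$ of $\Br(k)$. One has $T(E)=\sum_iT(E_i)$, and $T(E_F)$ is the image of $T(E)$ for any field extension $F/k$. By Merkurjev--Tignol~\cite{MT} (see also~\cite[Section~3.1]{SeSe}),
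\begin{equation}
\label{tits}
\Pic(\ov X)/\Pic(X)\cong T(E)=\Ker\big(\Br(k)\to\Br(k(X))\big).
\end{equation}
A left subscript $p$ denotes the $p$-primary component of a torsion group or of an element.

\subsection{Rost invariant}
Put $\HH^3(F)=\HH^3(F,\QQ/\ZZ(2))$. Restriction to a purely transcendental extension is injective on $\HH^3$. Restriction to a finite extension of degree prime to $p$ is injective on ${}_p\HH^3$.

A torsor $D$ over $F$ under a split simple simply connected group has a {\it Rost invariant} $r(D)\in\HH^3(F)$. It commutes with field extensions, and by~\cite[Theorem~9.10]{Me}
\begin{equation}
\label{rost}
\Ker\big(\HH^3(F)\to\HH^3(F(D))\big)=\langle r(D)\rangle.
\end{equation}

If $T(E)=0$, then each $E_i$ lifts to a torsor $D_i$ under the simply connected cover. The class $r_i(E)=r(D_i)$ is independent of the lift~\cite[Section~2]{GP}, and so it commutes with field extensions. If only $\pT(E)=0$, choose a finite extension $L/k$ of degree prime to $p$ with $T(E_L)=0$ and put, as in~\cite{LP},
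$$
\rho_i(E)=[L:k]^{-1}\cores_{L/k}\big({}_pr_i(E_L)\big),\qquad
\pR(E)=\langle\rho_1(E),\ldots,\rho_s(E)\rangle\leq{}_p\HH^3(k).
$$
Let $F/k$ be any extension with $T(E_F)=0$, and write $L\otimes_kF$ as a product of fields $L_j$. Then
$$
\rho_i(E)_F=[L:k]^{-1}\sum_j\cores_{L_j/F}\big({}_pr_i(E_F)_{L_j}\big)={}_pr_i(E_F).
$$
This property determines $\rho_i(E)$, since $F$ can be taken of degree prime to $p$. Hence $\rho_i(E)$ is independent of $L$ and commutes with all field extensions.

\begin{lm}
\label{lm:ker}
If $\pT(E)=0$, then $\pR(E)=\Ker\big({}_p\HH^3(k)\to{}_p\HH^3(k(X))\big)$.
\end{lm}
\begin{proof}
The classes $\rho_i(E)$ lie in the kernel because $E_{k(X)}$ is trivial. Conversely, let $h$ be in the kernel, and choose the lifts $D_i$ over $L$. Then $h_L$ vanishes over the field $L(D_1\times\ldots\times D_s)\supseteq L(X)$. By~\eqref{rost}, after subtracting a multiple of $r(D_s)$ it vanishes over $L(D_1\times\ldots\times D_{s-1})$. Repeating this, we get $h_L=\sum n_ir(D_i)$ with $n_i\in\ZZ$. Taking $p$-primary components, we see that $h-\sum n_i\rho_i(E)$ vanishes over $L$, and hence over $k$.
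\end{proof}

\section{Background on oriented cohomology theories}
\label{sec:mot}

\subsection{Free theories}
Let $\Omega^*$ be algebraic cobordism~\cite{LM}. Its coefficient ring is the Lazard ring $\LL$, which is concentrated in degrees $\leq0$, with $\LL^0=\ZZ$. One has $\Omega^*\otimes_\LL\ZZ=\CH^*$. A {\it free theory} is a theory $A^*=\Omega^*\otimes_\LL\Lambda$, where $\Lambda$ is a graded $\LL$-algebra. We need two facts about a smooth irreducible variety $Z$.

\begin{enumerate}
\item[(A1)] For smooth $X$ the pull-back $A^*(Z\times X)\to A^*(X_{k(Z)})$ is surjective. This is the localization property, see \cite[Theorem~3.2.7]{LM} and~\cite[Corollary~2.13]{GV}.
\item[(A2)] The $\LL$-module $\Omega^*(Z)$ is generated by $1$ and $\Omega^{>0}(Z)$. This follows from the generalized degree formula~\cite[Theorem~4.4.7]{LM}.
\end{enumerate}

Let $\varepsilon\colon A^*(Z)\to\Lambda$ be the pull-back to the generic point. By (A2), its kernel is spanned by the image of $\Omega^{>0}(Z)$. Hence $\varepsilon$ is invariant under automorphisms of $Z$. Moreover, $\Ker\varepsilon$ is a nilpotent ideal, because $\Omega^i(Z)=0$ for $i>\dim Z$.

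\subsection{Motives}
We write $M(X)=M_A(X)$ for the $A$-motive of a smooth projective variety $X$, and $\Lambda(i)$ for the Tate motives. For irreducible $X$ and $Y$,
$$
\Hom\big(M(X)(i),M(Y)(j)\big)=A^{\dim Y+j-i}(X\times Y).
$$
A correspondence $\alpha$ acts on cohomology by $\alpha_\star(x)=(\pr_Y)_*(\alpha\cdot\pr_X^*x)$. We use Rost nilpotence in the following form~\cite[Corollary~4.5]{GV}.

\begin{enumerate}
\item[(A3)] If $X$ is a full flag variety and $f$ is an endomorphism of $M(X)$ with $\ov f=0$, then $f$ is nilpotent.
\end{enumerate}

\subsection{Split motives}
A motive is {\it split} if it is a finite direct sum of Tate motives. If $M(X)$ is split, then $A^*(X)$ is a free $\Lambda$-module which does not change under field extensions. Moreover, the K\"unneth formula $A^*(Z\times X)=A^*(Z)\otimes_\Lambda A^*(X)$ holds for smooth projective $Z$, and the Poincar\'e pairing on $A^*(X)$ is perfect.

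Let $W$ be the Weyl group of $G$ and $\ell$ its length function. The Bruhat decomposition gives
\begin{equation}
\label{bruhat}
M(X_0)\cong\bigoplus_{w\in W}\Lambda\big(\ell(w)\big),
\end{equation}
see~\cite{NZ}. The corresponding homogeneous basis of $\Omega^*(X_0)$ contains $1$ and lifts the Schubert basis of $\CH^*(X_0)$.

\section{Morava K-theory}
\label{sec:mor}

\subsection{Definition and simplest properties}
For $n\geq1$, the theory $\K(n)^*$ is the free theory with $\Lambda=\ZZ_{(p)}[v_n^{\pm1}]$, $\deg v_n=1-p^n$, whose formal group law is $p$-typical with all Hazewinkel generators other than $v_n$ equal to zero. Both $\K(n)^*$ and $\K(n)^*/p$ satisfy the following assumption, which we make from now on.

\begin{assum}
\label{assum}
The theory $A^*$ is free and $\Lambda=\OO[v^{\pm1}]$, where $\OO$ is a local ring placed in degree $0$, and $N=-\deg v$ is a positive integer invertible in $\OO$.
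\end{assum}

Multiplication by $v$ identifies every motive with its twist by $N$. Let $\kappa$ be the residue field of $\OO$, regarded as a $\Lambda$-algebra via $v\mapsto1$. For a full flag variety $X$ put
$$
V(X)=A^*(\ov X)\otimes_\Lambda\kappa.
$$
This is a finite-dimensional vector space, graded by dimension modulo $N$. For a correspondence $\alpha$ put $V(\alpha)=\ov\alpha_\star\otimes\kappa$. Then $V$ is an additive functor on finite direct sums of twists of motives of full flag varieties.

\begin{lm}
\label{lm:iso}
Let $X$, $Y$ be full flag varieties of the same dimension. A morphism $\alpha\colon M(X)\to M(Y)$ is an isomorphism as soon as $V(\alpha)$ is bijective.
\end{lm}
\begin{proof}
The transpose $\alpha^{\mathrm t}$ is a morphism $M(Y)\to M(X)$. The map $V(\alpha^{\mathrm t})$ is adjoint to $V(\alpha)$ for the Poincar\'e pairings, so it is bijective too. Put $f=\alpha^{\mathrm t}\circ\alpha$. By~\eqref{bruhat} we can view $\ov f$ as a square matrix over $\OO$, and its reduction $V(f)$ is invertible. Thus $\det\ov f\in\OO^\times$, and the Cayley--Hamilton theorem gives a polynomial $q$ over $\OO$ with $\ov f\circ q(\ov f)=1$. By (A3), the element $f\circ q(f)=q(f)\circ f$ is unipotent, so $f$ is invertible. In the same way $\alpha\circ\alpha^{\mathrm t}$ is invertible, and therefore so is $\alpha$.
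\end{proof}

This is a standard use of Rost nilpotence, cf.~\cite[Lemma~2.1]{VY}. For the next statement cf.~\cite[Lemma~7.8]{SeSe}.

\begin{cl}
\label{cl:split}
Let $X$, $Y$ be full flag varieties.
\begin{enumerate}[{\rm(i)}]
\item $M(X)$ is split if and only if $\res\colon A^*(X)\to A^*(\ov X)$ is surjective.
\item $M(X\times Y)$ is split if and only if both $M(X)$ and $M(Y)$ are split.
\end{enumerate}
\end{cl}
\begin{proof}
(i) If $\res$ is surjective, then by the K\"unneth formula the graph of an isomorphism $\ov X_0\cong\ov X$ lifts to $A^*(X_0\times X)$. Hence $M(X_0)\cong M(X)$ by Lemma~\ref{lm:iso}. The converse is clear.

(ii) For $x\in A^*(\ov X)$ we have $x=(\pr_X)_*(x\times[\pt])$, where $\pt$ is a point of $\ov Y$. So if $\res$ is surjective for $X\times Y$, then it is surjective for $X$, and likewise for $Y$. Conversely, a tensor product of split motives is split.
\end{proof}

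\subsection{Integral and finite coefficients}
\label{sec:coef}
The theories $\K(n)^*$ and $\K(n)^*/p$ have the same spaces $V(X)$, and every correspondence for the second theory lifts to the first. By Lemma~\ref{lm:iso}, the motives of $E/B$ and $E'/B$ are isomorphic for one of these theories if and only if they are isomorphic for the other.

\section{Argument with cyclic powers}
\label{sec:cyc}

The first step is an equivariant Leray--Hirsch theorem. Groups act on products diagonally.

\begin{prop}
\label{prop:LH}
Let a finite group $\Gamma$, of order invertible in $\OO$, act on full flag varieties $Z$, $X$ and $Y$. Suppose that $\ov X$ and $\ov Y$ are $\Gamma$-equivariantly isomorphic, and that $M(X_{k(Z)})$ and $M(Y_{k(Z)})$ are split. Then there is a $\Gamma$-equivariant isomorphism
$$
M(Z\times X)\cong M(Z\times Y).
$$
\end{prop}
\begin{proof}
Identify $\ov Y$ with $\ov X$ equivariantly. The class $\Delta\in A^{\dim X}(\ov X\times\ov Y)$ of the diagonal is then $\Gamma$-invariant. Consider the $\Gamma$-equivariant map
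$$
A^*(Z\times X\times Y)\xrightarrow{\ \res\ }A^*(\ov Z)\otimes_\Lambda A^*(\ov X\times\ov Y)\xrightarrow{\ \varepsilon\otimes1\ }A^*(\ov X\times\ov Y).
$$
It can also be written as the composite
$$
A^*(Z\times X\times Y)\to A^*\big((X\times Y)_{k(Z)}\big)\to A^*\big((X\times Y)_{\ov k(Z)}\big)\cong A^*(\ov X\times\ov Y).
$$
Here the first arrow is surjective by (A1), and the second is bijective because $M(X\times Y)$ is split over $k(Z)$. So $\Delta$ has a preimage $\delta\in A^{\dim X}(Z\times X\times Y)$. After averaging over $\Gamma$ we may assume that $\delta$ is invariant. By construction,
$$
\ov\delta=1\otimes\Delta+\sum_iz_i\otimes\beta_i,\qquad z_i\in\Ker\varepsilon,\quad\beta_i\in A^*(\ov X\times\ov Y).
$$

Let $\alpha$ be the push-forward of $\delta$ along the embedding $(z,x,y)\mapsto(z,x,z,y)$. It is an invariant class of degree $\dim(Z\times Y)$, that is, an equivariant morphism $M(Z\times X)\to M(Z\times Y)$. By the projection formula,
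$$
\ov\alpha_\star(z\otimes x)=z\otimes x+\sum_izz_i\otimes(\beta_i)_\star(x)
$$
for $z\in A^*(\ov Z)$ and $x\in A^*(\ov X)$. Since the ideal $\Ker\varepsilon$ is nilpotent, $\ov\alpha_\star$ is unipotent. By Lemma~\ref{lm:iso}, $\alpha$ is an isomorphism.
\end{proof}

The second step is cancellation. The group $\ZZ/m$ acts on an $m$-th power by cyclic permutations, and trivially on any further factor.

\begin{prop}
\label{prop:cancel}
Let $X$, $Y$ be full flag varieties with the same split form $X_0$. Suppose that for every divisor $m$ of $N$ there is a $\ZZ/m$-equivariant isomorphism
$$
M(X_0^m\times X)\cong M(X_0^m\times Y).
$$
Then $M(X)\cong M(Y)$.
\end{prop}
\begin{proof}
Consider the category whose objects are the finite direct sums of twists of $M(X)$ and $M(Y)$, and whose morphisms are the linear maps $V(\alpha)$, with $\alpha$ a morphism of motives over $k$. Let $\mathcal C$ be its idempotent completion. The $\Hom$-groups of $\mathcal C$ are finite-dimensional over $\kappa$, so every object is a finite direct sum of indecomposable ones, uniquely up to isomorphism and order (the Krull--Schmidt theorem, see~\cite[Section~4]{Kr}). Hence the Grothendieck group $\mathcal K$ of $\mathcal C$ with respect to direct sums is free abelian, and objects with the same class are isomorphic. In view of Lemma~\ref{lm:iso}, it suffices to show that
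$$
\xi=[M(X)]-[M(Y)]\in\mathcal K\otimes\QQ
$$
is zero. Let $t$ act on $\mathcal K\otimes\QQ$ by the Tate twist, and let $I\subseteq\QQ[t]$ be the annihilator of $\xi$. This ideal contains $t^N-1$.

Let $m\mid N$. By~\eqref{bruhat},
$$
M(X_0^m)\cong\bigoplus_{(w_1,\ldots,w_m)\in W^m}\Lambda\big(\ell(w_1)+\ldots+\ell(w_m)\big),
$$
and $\ZZ/m$ acts on this sum by permutation matrices. So the image of the projector $\frac1m\sum_{\gamma\in\ZZ/m}\gamma$ is a sum of Tate motives, one for each orbit in $W^m$. Applying this projector to both sides of the given isomorphism, we find that $I$ contains
$$
Q_m(t)=\sum_{\text{orbits}}t^{\ell(w_1)+\ldots+\ell(w_m)}.
$$
Put $P(t)=\sum_{w\in W}t^{\ell(w)}$. For $d\mid m$ the group $\ZZ/m$ has $\varphi(d)$ elements of order $d$, where $\varphi$ is Euler's function. Each of them permutes the $m$ positions in $m/d$ cycles of length $d$. Burnside's lemma, applied in each degree, gives
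$$
m\,Q_m(t)=\sum_{d\mid m}\varphi(d)\,P(t^d)^{m/d}.
$$
The term with $d=m$ is $\varphi(m)P(t^m)$. By induction on $m$ we conclude that $P(t^m)\in I$ for all $m\mid N$. In particular $P(t^N)\in I$. As $t^N-1\in I$, the non-zero constant $P(1)=|W|$ lies in $I$. Thus $\xi=0$.
\end{proof}

\section{Morava motives of full flag varieties}
\label{sec:res}

In this section $E$ and $E'$ are torsors over $k$ under a split semi-simple group $G$, and $X=E/B$, $Y=E'/B$.

\subsection{General result}

\begin{tm}
\label{tm:crit}
Under Assumption~\ref{assum}, one has $M(X)\cong M(Y)$ if and only if $M(X_{k(Y)})$ and $M(Y_{k(X)})$ are split.
\end{tm}
\begin{proof}
The motives $M(X_{k(X)})$ and $M(Y_{k(Y)})$ are always split, so the condition is necessary.

Suppose that it holds, and let $m\mid N$. The motives of $X_0^m$ and $X^m$ are split over both $k(X)$ and $k(Y)$. Over $\ov k$ these two varieties are $\ZZ/m$-equivariantly isomorphic, via the $m$-th power of an isomorphism $\ov X_0\cong\ov X$. The motives of $X$ and $Y$ are split over $k(X^m)\supseteq k(X)$. So we can apply Proposition~\ref{prop:LH} with $\Gamma=\ZZ/m$ three times, taking for $Z$ first $X$, then $X^m$, and then $Y$. We obtain equivariant isomorphisms
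$$
M(X_0^m\times X)\cong M(X^m\times X)\cong M(X^m\times Y)\cong M(X_0^m\times Y),
$$
and Proposition~\ref{prop:cancel} gives $M(X)\cong M(Y)$.
\end{proof}

\subsection{The $\K(2)$-case}
Now let $A^*=\K(2)^*$. By Section~\ref{sec:coef} it is enough to work with $\Lambda=\ZZ_{(p)}[v_2^{\pm1}]$. As in~\cite{LP}, we use the following result about a single torsor under a simple group~\cite[Theorem~9.1]{SeSe}.

\begin{tm}[Sechin--Semenov]
\label{tm:sese}
Suppose that $G$ is simple and $\pT(E)=0$. Then $M_{\K(2)}(X)$ is split if and only if the $p$-primary component of the Rost invariant of $E$ is zero.
\end{tm}

\begin{lm}
\label{lm:split}
For semi-simple $G$, the motive $M_{\K(2)}(X)$ is split if and only if $\pT(E)=0$ and $\pR(E)=0$.
\end{lm}
\begin{proof}
If $\pT(E)=0$, the claim follows from Corollary~\ref{cl:split}\,(ii) and Theorem~\ref{tm:sese}, applied to the factors of $X=X_1\times\ldots\times X_s$. It remains to show that $\pT(E)=0$ whenever $M(X)$ is split.

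Take the basis of $\Omega^*(\ov X)$ given by~\eqref{bruhat}. The coordinates at the basis elements of codimension $1$ define a $\Lambda$-linear surjection
$$
\pi\colon A^*(\ov X)\to\Pic(\ov X)\otimes\Lambda
$$
with $\pi(1)=0$. Since $\LL$ is concentrated in degrees $\leq0$, the map $\pi$ vanishes on the image of $\Omega^{\geq2}(\ov X)$, and on $\Omega^1(\ov X)$ it is induced by the natural map to $\CH^1(\ov X)=\Pic(\ov X)$. By (A2), the image of $\pi\circ\res$ is therefore contained in the $\Lambda$-span of $\Pic(X)$. If $M(X)$ is split, then $\pi\circ\res$ is surjective. By~\eqref{tits} this gives $T(E)\otimes\Lambda=0$, that is, $\pT(E)=0$.
\end{proof}

\begin{tm}
\label{tm:K2}
Let $S$ be the product of the Severi--Brauer varieties of algebras representing the elements of $\pT(E)$. Then $M_{\K(2)}(X)\cong M_{\K(2)}(Y)$ if and only if
$$
\pT(E)=\pT(E')\ \text{ in }\Br(k)\quad\text{and}\quad\pR(E_{k(S)})=\pR(E'_{k(S)})\ \text{ in }\HH^3(k(S)).
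$$
\end{tm}
\begin{proof}
Put $F=k(X)$. The field $F(S)$ is also the function field of $X_{k(S)}$.

Suppose that the motives are isomorphic. Then $M(Y)$ is split over $F$ and over $F(S)$. By Lemma~\ref{lm:split}, the group $\pT(E')$ vanishes over $F$, so $\pT(E')\subseteq\pT(E)$ by~\eqref{tits}. By symmetry these groups are equal. In particular both vanish over $k(S)$, and both groups of Rost invariants are defined. By Lemma~\ref{lm:split} again, $\pR(E'_{k(S)})$ vanishes over $F(S)$, so it is contained in $\pR(E_{k(S)})$ by Lemma~\ref{lm:ker}. By symmetry we get equality.

Conversely, suppose that the two equalities hold. Since $E_F$ is trivial, they give $\pT(E'_F)=0$ and $\pR(E'_{F(S)})=0$. The variety $S_F$ is a product of projective spaces, so $\HH^3(F)\to\HH^3(F(S))$ is injective. Hence $\pR(E'_F)=0$, and $M(Y_{k(X)})$ is split by Lemma~\ref{lm:split}. By symmetry $M(X_{k(Y)})$ is split, and Theorem~\ref{tm:crit} applies.
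\end{proof}

We end with two remarks which are not needed above.

\begin{rk}
The proof of the criterion in the arXiv version of~\cite{LP} concludes that the diagonal of $X_0$ comes from $A^*(X\times Y)$. We make no such claim, and it can fail. Take $p=2$, $G=\mathrm{PGL}_2\times\mathrm{PGL}_2$, $X=C\times\mathbb P^1$ and $Y=\mathbb P^1\times C$, where $C$ is a conic without rational points. Then $X\cong Y$. The class $1\times[\pt]$ comes from $A^*(X)$, so a lift of the diagonal would show that it also comes from $A^*(Y)$. Then $[\pt]$ would come from $A^*(C)$, and $M(C)$ would be split by Corollary~\ref{cl:split}, contrary to Lemma~\ref{lm:split}.
\end{rk}

\begin{rk}
In~\cite{LP} the criterion is stated for free theories such that all finitely generated graded $\Lambda$-modules are projective. Such a ring $\Lambda$ is a finite product of graded fields, which can be treated separately. Two kinds of graded fields fall outside Assumption~\ref{assum}, and neither needs cyclic powers.

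If $\Lambda=\kappa$, then $A^*=\CH^*\otimes\kappa$. Our proof works with $\ZZ$-graded spaces $V(X)$, and $m=1$ suffices because $\mathcal K$ is then a free $\ZZ[t^{\pm1}]$-module.

If $\Lambda=\kappa[v^{\pm1}]$ and $p=\operatorname{char}\kappa$ divides $N$, then $\Lambda$ vanishes in the degrees $1-p^i$, $i\geq1$. So the formal group law is strictly isomorphic to the additive one. By the Riemann--Roch theorem~\cite{PaRR}, twisting correspondences by Todd classes identifies $A$-motives with $\CH^*\otimes\Lambda$-motives. Corollary~\ref{cl:split}\,(i) for $\CH^*\otimes\kappa$ now reduces the criterion to the previous case.
\end{rk}

\end{document}
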